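\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\CC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

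\title[Campana strong approximation for random orbifolds]
{Campana strong approximation for random log Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05; Secondary 11G35, 11P55, 11H06}
\keywords{Campana points, log Fano orbifolds, Campana strong approximation, random forms}

\begin{document}

\begin{abstract}
Let $n\ge3$. For almost all hypersurfaces $D\subset\PP^n_\QQ$ of degree $d$
and height at most $A$, we prove Campana strong approximation for
$(\PP^n,(1-1/m)D)$ up to a level that is a power of $A$. The result covers
the whole log Fano range, apart from eleven triples $(n,d,m)$ and large
weights in degree $n+1$. We also treat reducible boundaries with unequal
weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $k\ge1$, and fix degrees $d_1,\dots,d_k\ge2$ and weights
$m_1,\dots,m_k\ge2$. A tuple $F=(F_1,\dots,F_k)$ of integral forms in $n+1$
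variables, with $\deg F_i=d_i$, defines a divisor
\[
 \Delta_F=\sum_{i=1}^k\delta_iD_i,\qquad
 D_i=\{F_i=0\}\subset\PP^n_\QQ,\qquad \delta_i=1-\frac1{m_i}.
\]
Put
\begin{equation}\label{eq:invariants}
 a=n+1-\sum_i\delta_id_i,\qquad \sigma=\sum_i\delta_i.
\end{equation}
Let $\cF(A)$ be the set of tuples of primitive forms, with coefficients in
$[-A,A]$, for which the $D_i$ are smooth and meet transversely. For
$F\in\cF(A)$, the pair $(\PP^n,\Delta_F)$ is log Fano exactly when $a>0$. Its
Campana points over $\ZZ$ are given by the primitive vectors $x$ such that every
$F_i(x)$ is $m_i$-full.

A basic problem of the theory is whether log Fano orbifolds have many Campana
points. Campana conjectured potential density \cite{Campana}. Pieropan, Smeets,
Tanimoto and V\'arilly-Alvarado \cite{PSTVA} formulated a Manin-type conjecture,
which predicts the exponent $a$ for the pairs above, and Nakahara and Streeter
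\cite{NS} studied weak approximation. On projective space, approximation is
known for certain arrangements of hyperplanes and for one or two quadrics
\cite{NS,MNS,WeiP}; see also \cite{BY}. Wei \cite{WeiM} proved Campana strong
approximation with the Brauer--Manin obstruction for hyperplane sections of
generalized Markoff surfaces. These results depend on the special shape of the
pair. For a general form, Birch's method \cite{Birch} needs a number of
variables exponential in the degree, whereas the log Fano range contains
degrees as large as $2n+1$.

For rational points, the corresponding gap has been closed statistically.
Following a conjecture of Poonen and Voloch \cite{PV} and work of Br\"udern and
Dietmann \cite{BD}, Browning, Le Boudec and Sawin \cite{BLS} proved the Hasse
principle for almost all Fano hypersurfaces of dimension at least three.
Heights and approximation in this family are studied in \cite{LB,MS}, and random
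conic bundles in \cite{FS}. We prove a theorem of this kind for Campana points.

We say that a pair satisfies \emph{Campana strong approximation of level $L$}
if one can prescribe any residue class to a modulus $q\le L$ and any real
position to precision $1/L$, while keeping the Campana conditions at all primes
not dividing $q$, provided that these conditions are locally soluble. The
precise statement is Definition~\ref{def:level}. Campana strong approximation
in the sense of \cite{WeiM} is this property for all $L$.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $d,m\ge2$ satisfy $(1-1/m)d<n+1$. If $d=n+1$, assume that
$m\le(n+1)^3/16$. Assume also that $(n,d,m)$ is neither $(4,7,3)$ nor
$(n,n+2,n+1)$ with $n\le12$. Then there is $\eta>0$ such that
$\bigl(\PP^n,(1-1/m)D\bigr)$ satisfies Campana strong approximation of level
$A^\eta$ for all but a proportion $O((\log A)^{-\eta})$ of the smooth
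hypersurfaces $D$ of degree $d$ and height at most $A$.
\end{thm}

There is no exception for $m=2$. Thus, for $n\ge3$, almost every primitive form
of degree $2\le d\le2n+1$ in $n+1$ variables takes a nonzero squareful value at
a primitive vector, unless a congruence forbids it.

Integral points give no access to the degrees $d\ge n+2$. The complement of
$D$ is then of log general type, and the Lang--Vojta conjecture predicts that
its integral points are not Zariski dense. We know of no earlier approximation
result for general boundaries in this range. When $(1-1/m)d>n+1$, Campana's
conjecture predicts that the Campana points themselves are not dense.

The proof compares a count of Campana points with its major arc contribution,
in mean square over $F$. This strategy comes from \cite{BD,BLS}. Here the first
Campana point is expected at height $A^{\sigma/a}$, which for $d=n+2$ can be
$A^n$. At such heights the values of $F$ are equidistributed only if the forms
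vanishing at a point are spanned by forms with small coefficients. In
\cite[\S3]{BLS} these are built from linear forms. We also use quadratic forms,
which allows heights up to about $A^{n^2/16}$. We weight the coefficients by
Fej\'er's kernel, a classical device of the circle method. The covariance of
the errors at two points is then exactly zero unless the points are adelically
close, and this yields the power saving needed to treat all residue classes at
once.

The argument applies to reducible boundaries, and it also counts points. Set
\[
 K=\begin{cases}
 \max\{n/2,\ (n+1)(n+2)/16\}&\text{if all }d_i\ge4,\\
 n/2&\text{otherwise.}
 \end{cases}
\]
A rational point is \emph{strict} if it lies on no $D_i$.

\begin{thm}\label{thm:general}
Suppose that
\begin{equation}\label{eq:range}
 a>0\qquad\text{and}\qquad\kappa:=\sigma/a<K.
\end{equation}
For every $\eps>0$ there is $\eta>0$ with the following property. Let
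$A^{\kappa+\eps}\le B\le A^{K-\eps}$. For all but a proportion
$O((\log A)^{-\eta})$ of the tuples $F\in\cF(A)$, every nonempty basic open set
of level $A^\eta$ contains at least $B^aA^{-\sigma-\eps}$ strict rational
points of height at most $B$.
\end{thm}

Since $\sigma\le(n+1-a)/\min d_i$, condition \eqref{eq:range} holds whenever
$a>1$, whatever the weights. It also holds if all $d_i\ge4$ and $a\ge4/(n+2)$.
In particular, for degrees at least four and $n+2\ge4\lcm(m_1,\dots,m_k)$, it
is equivalent to the log Fano condition.

When $\kappa<1$ we obtain matching upper bounds. For a smooth boundary of given
weight, this covers every log Fano degree $d\ge2$ but the largest.

\begin{cor}\label{cor:height}
Suppose that $\sigma<a$, and let $\eps>0$. Each of the following holds for a
proportion $1-o(1)$ of those $F\in\cF(A)$ that have a local Campana point at
every prime.
\begin{enumerate}
\item The least height of a strict Campana point over $\ZZ$ lies between
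$A^{\kappa-\eps}$ and $A^{\kappa+\eps}$.
\item For a given $B$ with $A^{\kappa+\eps}\le B\le A/2$, the number of such
points of height at most $B$ lies between $B^aA^{-\sigma-\eps}$ and
$B^aA^{-\sigma+\eps}$.
\end{enumerate}
\end{cor}

These results are statistical and are proved over $\QQ$ only. They do not give
approximation of every level for any individual pair, and so they do not
contain the theorem of \cite{WeiM}.

Section~\ref{sec:prelim} defines approximation of finite level and the
probability measure on forms. Section~\ref{sec:criterion} proves the mean
square estimate. In Section~\ref{sec:major} we solve the local problems,
evaluate the major arcs and deduce the theorems.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Campana topology and approximation of finite level}

We write $|x|$ for the maximum norm of a vector, $\|\theta\|$ for the distance
from $\theta$ to $\ZZ$, and $e(\theta)=e^{2\pi i\theta}$. The height of a
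rational point is $|x|$, where $x$ is a primitive representative. The
denominator of $\alpha\in\QQ/\ZZ$ is $\den\alpha$. Forms are written in the
variables $t_0,\dots,t_n$, and $|G|_1$ is the sum of the absolute values of the
coefficients of $G$. The parameter $A$ is always large. Implied constants may
depend on $n$, the degrees, the weights and the small exponents we choose.
Exponents written $O(1)$ depend only on $n$, the degrees and the weights.

For $F\in\cF(A)$, each $F_i$ is primitive and geometrically irreducible. The
local Campana set at a prime $p$ is therefore
\[
 \CC_p=\bigl\{[x]: x\in\ZZ_p^{n+1}\text{ primitive},\
 \ord_pF_i(x)\notin\{1,\dots,m_i-1\}\text{ for all }i\bigr\}.
\]
Membership depends only on $x$ modulo $p^{\max m_i}$. If $p>\sum d_i$, then
$\prod F_i$ takes a nonzero value on $\FF_p^{n+1}$, so $\CC_p\ne\varnothing$.
Hence all the $\CC_p$ are nonempty for a positive proportion of $\cF(A)$.
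As in \cite[\S2]{WeiM}, the Campana adelic space is the restricted product of
the $\PP^n(\QQ_v)$ with respect to the $\CC_p$.

A \emph{cube of level $L$} is a set $I=l^{-1}\bigl(j+(0,1)^{n+1}\bigr)$
contained in $\{1/2\le|t|\le1\}$, where $j\in\ZZ^{n+1}$ and $l\le L$ is a
positive integer. It contains no two opposite vectors. Square brackets will
denote images in projective space.

\begin{defn}\label{def:level}
A \emph{basic open set of level $L$} is a set
\[
 W=[I]\times\prod_{p\mid q}[\,y+q\ZZ_p^{n+1}\,]\times\prod_{p\nmid q}\CC_p,
\]
where $I$ is a cube of level $L$, $q\le L$ is a positive integer, and
$y\in\ZZ^{n+1}$ is primitive modulo $q$. The pair $(\PP^n,\Delta_F)$ satisfies
\emph{Campana strong approximation of level $L$} if every nonempty such set
contains a strict rational point.
\end{defn}

Every nonempty open subset of the Campana adelic space contains a nonempty
basic open set. So approximation of all levels is equivalent to Campana strong
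approximation.

\subsection{Random forms and power residues}

Choose all coefficients of all the $F_i$ independently, giving $j\in\ZZ$ the
probability
\[
 \varphi(j)=\frac1{2A}\left(\frac{\sin(\pi j/2A)}{\pi j/2A}\right)^2.
\]
Poisson summation gives
\begin{equation}\label{eq:fejer}
 \sum_j\varphi(j)e(j\theta)=\max\{0,\,1-2A\|\theta\|\}.
\end{equation}
In particular the total mass is one. Probabilities and the expectation $\E$
refer to this measure. By \eqref{eq:fejer}, the coefficients are exactly
uniformly distributed modulo every integer $r\le A$. Moreover, for a random
form $G$ of degree $d$ and integral vectors $x,y$, the function
\begin{equation}\label{eq:kernel}
 \Phi_d(\theta,\theta')=\E\,e\bigl(\theta G(x)-\theta'G(y)\bigr)
 =\prod_{\nu}\max\{0,\,1-2A\|\theta x^\nu-\theta'y^\nu\|\}
\end{equation}
takes values in $[0,1]$. Here $t^\nu$ runs over the monomials of degree $d$.

We have $\varphi(j)\gg1/A$ for $|j|\le A$, and $\cF(A)$ contains a positive
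proportion of all tuples with coefficients in $[-A,A]$. Therefore an event of
probability $\xi$ holds for a proportion $O(\xi)$ of $\cF(A)$.

For $\alpha\in\QQ/\ZZ$, let $S_m(\alpha)$ be the mean value of $e(\alpha w^m)$
over $w\in\ZZ$. By \cite[Theorem~4.2]{Vaughan},
\begin{equation}\label{eq:gauss}
 S_m(\alpha)\ll(\den\alpha)^{-1/m}.
\end{equation}

\begin{lem}\label{lem:roots}
For every $\eps'>0$, the congruence $w^m\equiv b\pmod g$ has
$O\bigl(g^{\eps'}(1+Hg^{-1/m})\bigr)$ solutions in any interval of length $H$.
\end{lem}

\begin{proof}
Let $p^j$ exactly divide $g$. If $p^j\mid b$, then $p^{\lceil j/m\rceil}\mid w$.
Otherwise a solution requires $\ord_pb=ms<j$ for some $s$, and $w=p^sw_1$ with
$w_1^m$ a given unit modulo $p^{j-ms}$. Then $w$ lies in at most $2m$ classes
modulo $p^{j-(m-1)s}$, and $j-(m-1)s\ge j/m$. Altogether, the solutions lie in
$O(g^{\eps'})$ classes to a modulus at least $g^{1/m}$.
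\end{proof}

\section{A mean square criterion and regular vectors}\label{sec:criterion}

From now on we assume \eqref{eq:range} and fix $B$ as in
Theorem~\ref{thm:general}. We first note that
\begin{equation}\label{eq:sigma}
 \sigma<n/2.
\end{equation}
Indeed, if all $d_i\ge4$, then $\sigma<(n+1)/4$. Otherwise
$\sigma<\frac n2a\le\frac n2(n+1-2\sigma)$, which gives \eqref{eq:sigma}.

Put $\ell=1$ if $K=n/2$, and $\ell=2$ otherwise. Then $d_i\ge2\ell$ for all
$i$. Let $J_d(x)$ be the space of rational forms of degree $d$ vanishing at
$x$. We call a primitive vector $x\in\ZZ^{n+1}$ \emph{regular} if $J_\ell(x)$
is spanned by integral forms $G$ with $|G|_1\le A^{1/2}$. This notion does not
involve $F$.

\begin{prop}\label{prop:regular}
There is $\gamma\in(0,1)$, independent of $A$ and $B$, such that all but
$O(B^{n+1-\gamma})$ primitive vectors with $|x|\le B$ are regular.
\end{prop}

\begin{proof}
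Put $N=\binom{n+\ell}{\ell}$. The integral forms in $J_\ell(x)$ form a lattice
of rank $N-1$ and determinant $O(B^\ell)$. If every nonzero element has norm
greater than $H$, Minkowski's second theorem bounds its last successive minimum
by $O(B^\ell/H^{N-2})$.

A primitive linear form of norm $h\ll B$ has $O(B^n/h)$ integral zeros with
$|x|\le B$; see \cite[Lemma~1]{HB}. Hence, for $H\le B$, only $O(B^nH^n)$
vectors are zeros of a nonzero integral linear form of norm $O(H)$.

If $\ell=1$, take $H=B^{1/n-\gamma}$. Outside $O(B^{n+1-n\gamma})$ vectors, the
last minimum is $O(B^{1/n+(n-1)\gamma})$.

If $\ell=2$, take $H=B^{2/N-\gamma}$. An integral quadratic form of norm at
most $H$ that is reducible over $\QQ$ has integral linear factors of norm
$O(H)$. Since $2n<N$, these forms account for $O(B^{n+1-n\gamma})$ vectors. The
rational zeros of an irreducible form of rank two lie in a subspace of
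codimension two. A form of rank at least three has $O(B^{n-1+\gamma})$
primitive zeros with $|x|\le B$, uniformly in its coefficients
\cite[Theorem~2]{HB}. So the irreducible forms of norm at most $H$ account for
\[
 O(H^NB^{n-1+\gamma})=O(B^{n+1-(N-1)\gamma})
\]
vectors. For the remaining vectors the last minimum is
$O(B^{4/N+(N-2)\gamma})$.

In both cases the bound is $O(B^{1/(2K)+N\gamma})$. As $B\le A^{K-\eps}$, this
is $o(A^{1/2})$ for small $\gamma$.
\end{proof}

Let $x\ne\pm y$ be primitive vectors with $B/2\le|x|,|y|\le B$. Let $g$ be the
greatest common divisor of the minors $x_iy_j-x_jy_i$, and let $|x\wedge y|$ be
their largest absolute value. The adelic closeness of $x$ and $y$ is measured
by
\[
 Z(x,y)=\frac{2gB^2}{|x\wedge y|},\qquad g\le Z(x,y)\le2B^2.
\]

\begin{lem}\label{lem:support}
Let $d\ge2\ell$.
\begin{enumerate}
\item Let $x$ be primitive, and suppose that $x$ is regular or that
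$|x|\le A/2$. If $\|\theta x^\nu\|<1/A$ for all monomials of degree $d$, then
$\|\theta\|<1/(A|x|^d)$.
\item Let $x,y$ as above be regular. If $\|\theta x^\nu-\theta'y^\nu\|<1/A$ for
all monomials of degree $d$, then $\|g\theta\|$ and $\|g\theta'\|$ are at most
$2^dZ(x,y)/(AB^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the space $J_d(x)$ is spanned by integral forms with $|G|_1\le A$.
These are the monomial multiples of the generators of $J_\ell(x)$, or of the
forms $x_jt_i-x_it_j$. Let $z_\nu$ be the integer nearest to $\theta x^\nu$.
For each such $G=\sum G_\nu t^\nu$, the integer
\[
 \sum_\nu G_\nu z_\nu=\sum_\nu G_\nu(z_\nu-\theta x^\nu)
\]
has absolute value less than one, and so vanishes. Thus $z_\nu=\alpha x^\nu$
for some $\alpha\in\QQ$. Since $x$ is primitive, $\alpha$ is an integer, and
$|\theta-\alpha||x|^d<1/A$.

For (2), consider the products of an element of $J_\ell(x)$, an element of
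$J_\ell(y)$ and a form of degree $d-2\ell$. They span the degree $d$ part of
the ideal generated by $J_1(x)J_1(y)$. In coordinates where $x,y$ are the first
two basis vectors, this part contains every monomial except $t_0^d$ and
$t_1^d$, so it equals $J_d(x)\cap J_d(y)$. Hence this intersection is spanned
by integral forms with $|G|_1\le A$.

Arguing as before, the integers nearest to $\theta x^\nu-\theta'y^\nu$ equal
$\alpha x^\nu-\alpha'y^\nu$ for some $\alpha,\alpha'\in\QQ$. For every integral
form $G\in J_d(y)$, it follows that
\[
 \alpha G(x)\in\ZZ,\qquad |\theta-\alpha|\,|G(x)|\le|G|_1/A.
\]
Take $G=(y_jt_i-y_it_j)t_h^{d-1}$ for all $i,j,h$. The values $G(x)$ have
greatest common divisor $g$, and the largest has size
$|x\wedge y|\,|x|^{d-1}$. So $g\alpha\in\ZZ$ and
$|\theta-\alpha|\le2^dB^2/(AB^d|x\wedge y|)$. This bounds $\|g\theta\|$, and
the bound for $\theta'$ follows by symmetry.
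\end{proof}

The next count uses a theorem of Schmidt, as in \cite[\S3]{BLS}.

\begin{lem}\label{lem:pairs}
For $Z\ge1$, the number of pairs with $Z(x,y)\ge Z$ is
$O(B^{2n+2}Z^{1-n})$.
\end{lem}

\begin{proof}
The lattice $\ZZ^{n+1}\cap(\QQ x+\QQ y)$ has determinant
$H\asymp|x\wedge y|/g\ll B^2/Z$. Both of its minima are $O(B)$, so it has
$O(B^2/H)$ points of norm at most $B$. There are $O(H^{n+1})$ primitive
sublattices of rank two and determinant at most $H$ \cite{Schmidt}. A dyadic
range of determinants thus contributes $O(B^4H^{n-1})$ pairs, and we sum over
these ranges.
\end{proof}

Put
\[
 T_i=AB^{d_i},\qquad Y_i=T_i^{1/m_i},\qquad
 V=B^{n+1}\prod_i\frac{Y_i}{T_i}=B^aA^{-\sigma}.
\]
Note that $V\ge A^{a\eps}$. For a finitely supported function $u$ on $\ZZ$,
write $\widehat u(\theta)=\sum_vu(v)e(\theta v)$.

\begin{thm}\label{thm:variance}
Let $c_1,\dots,c_k$ be nonzero integers, and let $R\ge\max2^{d_i}$. For each
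$i$, let $u_i\ll1$ be a function supported on integers $c_iw^{m_i}$ of size
$O(T_i)$ with $w\ge1$. Let $\fM_i\subset\RR/\ZZ$ be a measurable set containing
every point within $R^2/T_i$ of a fraction of denominator at most $R$, and put
\[
 \rho_i(v)=\int_{\fM_i}\widehat u_i(\theta)e(-\theta v)\,d\theta.
\]
Let $\cX$ be a set of regular vectors with $B/2\le|x|\le B$, no two of which
are opposite. Then
\[
 \E\,\Bigl|\sum_{x\in\cX}\Bigl(\prod_iu_i(F_i(x))-\prod_i\rho_i(F_i(x))\Bigr)\Bigr|^2
 \ll V+|c_1\cdots c_k|\,V^2R^{-1/2}.
\]
\end{thm}

\begin{proof}
Let $f(x)$ denote the summand, and let $\mathfrak m$ be the complement of
$\prod\fM_i$ in $(\RR/\ZZ)^k$. Fourier inversion and the independence of the
$F_i$ give
\begin{equation}\label{eq:covariance}
 \E f(x)\overline{f(y)}=\int_{\mathfrak m}\int_{\mathfrak m}
 \prod_i\widehat u_i(\theta_i)\overline{\widehat u_i(\theta_i')}\,
 \Phi_{d_i}(\theta_i,\theta_i')\,d\theta\,d\theta'.
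\end{equation}
Suppose that $x\ne y$ and $Z(x,y)\le R$. By \eqref{eq:kernel} and
Lemma~\ref{lem:support}\,(2), the integrand vanishes unless $\theta_i\in\fM_i$
for every $i$. So \eqref{eq:covariance} is zero.

For the other pairs, we take absolute values and integrate over the whole
torus. The integral then factors. We estimate one factor and drop the index
$i$. For fixed $\theta$, Lemma~\ref{lem:support}\,(1) applies to the difference
of any two $\theta'$ with $\Phi_d(\theta,\theta')\ne0$. These $\theta'$
therefore form a set of measure $O(1/T)$. The same holds with the variables
exchanged. By the inequality $2|bb'|\le|b|^2+|b'|^2$, the factor is
\begin{equation}\label{eq:factor}
 \ll\frac1T\int_{\mathfrak N}|\widehat u(\theta)|^2\,d\theta.
\end{equation}
Here $\mathfrak N=\RR/\ZZ$ if $x=y$, and otherwise
$\mathfrak N=\{\|g\theta\|\le2^dZ/T\}$ with $Z=Z(x,y)$.

If $x=y$, Parseval's identity bounds \eqref{eq:factor} by $O(Y/T)$. The
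diagonal thus contributes $O(V)$.

If $x\ne y$, put $H=\lfloor T/(2^{d+1}Z)\rfloor$. Since $T/Z\ge A/2$, we have
$H\asymp T/Z$. On $\mathfrak N$ we have $|\sum_{h=1}^He(hg\theta)|\gg H$.
Inserting the square of this sum and integrating over $\RR/\ZZ$, we get
\[
 \int_{\mathfrak N}|\widehat u|^2\ll\frac1H\,
 \#\{(w,w'):1\le w,w'\ll Y,\ c(w^m-w'^m)=gh\text{ for some }|h|<H\}.
\]
Fix $w'$. Then $w^m\equiv w'^m$ modulo $g/\gcd(g,c)$, and
$|w-w'|^m\le|w^m-w'^m|\ll gT/Z$. As $g\le Z\le T$, Lemma~\ref{lem:roots} leaves
$O(|c|YZ^{\eps'-1/m})$ choices for $w$. Hence \eqref{eq:factor} is
$O\bigl(|c|(Y/T)^2Z^{\delta+\eps'}\bigr)$, and
\[
 \E f(x)\overline{f(y)}\ll|c_1\cdots c_k|\,V^2B^{-2n-2}Z(x,y)^{\sigma+k\eps'}.
\]
By \eqref{eq:sigma} and $n\ge3$, we may choose $\eps'$ with
$\sigma+k\eps'+1-n\le-1/2$. It remains to sum over dyadic ranges of
$Z(x,y)>R$, using Lemma~\ref{lem:pairs}.
\end{proof}

\section{The major arcs}\label{sec:major}

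Put
\[
 z=(\log A)^{1/2},\qquad R=A^{\eta_0},\qquad L=A^\eta.
\]
We first choose $\eta_0>0$ so small that each power $R^{O(1)}$ occurring below
is at most $\min\{A,B^\gamma,Y_1,\dots,Y_k\}$. We then choose $\eta>0$ so small
that each power $L^{O(1)}$ occurring below is at most
$\min\{R,V,A^\eps\}^{1/4}$.

\subsection{The local conditions}

For $\mathbf r=(r_1,\dots,r_k)$ and $\mathbf c=(c_1,\dots,c_k)$, set
\[
 G_{\mathbf r,\mathbf c}(x)=\prod_i\ \sum_{\den\alpha=r_i}
 S_{m_i}(c_i\alpha)\,e(-\alpha F_i(x)).
\]
Let $\mathcal A(\mathbf r,\mathbf c)$ be its mean over the primitive classes
$x$ modulo $r=\lcm(r_1,\dots,r_k)$. We call $F$ \emph{typical} if it satisfies
the following three conditions.
\begin{enumerate}
\item[(T1)] Each $F_i$ has a coefficient of absolute value at least $A/L$.
\item[(T2)] For every prime $z<p\le A$, every $i$, and all
$\tau_j\in\FF_p^\times$ with $j\ne i$, there is a nonsingular zero
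$x\in\FF_p^{n+1}$ of $F_i$ such that $F_j(x)\in\tau_j\FF_p^{\times m_j}$ for
all $j\ne i$.
\item[(T3)] We have
$\sum_{\mathbf r}\max_{\mathbf c}|\mathcal A(\mathbf r,\mathbf c)|\le1/2$. The
sum is over $r_1,\dots,r_k\le A$ with $r>z$, and the maximum is over $c_i$
coprime to $r_i$.
\end{enumerate}

\begin{lem}\label{lem:typical}
The probability that $F$ is not typical is $O(z^{-\gamma'})$ for some
$\gamma'>0$.
\end{lem}

\begin{proof}
Condition (T1) fails with probability $O(1/L)$.

For (T2), fix $p$. There are $O(1)$ choices of $i$ and of the cosets of the
$\tau_j$; fix one. Let $x$ run over representatives of $\PP^n(\FF_p)$. The
events that $F_i(x)=0$ and all other $F_j(x)$ lie in the given cosets are
pairwise independent, and each has probability $\gg1/p$. By Chebyshev's
inequality, $\gg p^{n-1}$ of them occur, except with probability $O(p^{1-n})$.
A given $x$ is a singular zero with probability $p^{-n-1}$. So the probability
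of $\gg p^{n-1}$ singular zeros is $O(p^{-n})$. Summing over $p>z$ gives
$O(1/z)$.

For (T3), orthogonality shows that $\E|\mathcal A(\mathbf r,\mathbf c)|^2$ is
the mean, over primitive $x,y$ modulo $r$, of
\[
 \prod_i\ \sum_{\alpha,\alpha'}S_{m_i}(c_i\alpha)\overline{S_{m_i}(c_i\alpha')}.
\]
The $i$th sum is over $\alpha,\alpha'$ of denominator $r_i$ such that
$\alpha x^\nu=\alpha'y^\nu$ in $\QQ/\ZZ$ for all monomials of degree $d_i$.
This condition forces $[x]=[y]$ in $\PP^n(\ZZ/r_i)$, and $\alpha$ determines
$\alpha'$. So the product vanishes unless $[x]=[y]$ in $\PP^n(\ZZ/r)$, which
holds for a proportion at most $r^{-n}$ of the pairs. By \eqref{eq:gauss},
\[
 \E|\mathcal A(\mathbf r,\mathbf c)|^2\ll r^{\vartheta-n},\qquad
 \vartheta=\sum_i\Bigl(1-\frac2{m_i}\Bigr)=2\sigma-k.
\]
We have $\vartheta<n-2$. For $k\ge2$ this follows from \eqref{eq:sigma}, and
for $k=1$ from $\vartheta<1$.

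The number $\mathcal A(\mathbf r,\mathbf c)$ depends only on the classes of the
$c_i$ in $(\ZZ/r_i)^\times$ modulo $m_i$th powers. For given $r$, there are
$O(r^{\eps'})$ choices of $\mathbf r$ and of these classes. The sum in (T3)
therefore has expectation
$\ll\sum_{r>z}r^{\eps'-(n-\vartheta)/2}\ll z^{-\gamma'}$, and Markov's
inequality applies.
\end{proof}

Fix a nonnegative $C^2$ function $\psi$ on $\RR$ of compact support, equal to
$0$ for $t\le0$ and to $t^3$ for $0\le t\le\max_i\binom{n+d_i}{n}$. Let $C_0$
be a large constant depending only on $n$, the degrees and the weights.

\begin{defn}
A \emph{frame} consists of:
\begin{itemize}
\item a cube $I$ of level $L$;
\item nonzero integers $c_1,\dots,c_k$, whose signs we denote by $s_i$;
\item a positive integer $M$ divisible by $4$, by all primes $p\le z$, and by
all primes dividing $c_1\cdots c_k$;
\item classes $w_1,\dots,w_k\in(\ZZ/M)^\times$;
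\item a primitive class $x_0$ modulo $Q=\prod Q_i$, where $Q_i=m_i|c_i|M$.
\end{itemize}
We require that $Q\le L^{C_0}$. The frame is \emph{adapted} to $F$ if
\[
 F_i(x_0)\equiv c_iw_i^{m_i}\pmod{Q_i}\ \text{ for all }i,\qquad
 \mathfrak J:=\int_I\prod_i\psi\bigl(s_iF_i(t)/A\bigr)\,dt\ge L^{-C_0}.
\]
\end{defn}

There are $L^{O(1)}$ frames, and they do not depend on $F$. The integers $M$,
$Q_i$ and $Q$ have the same prime divisors. For $p\mid M$, the logarithm shows
that $w\mapsto c_iw^{m_i}$ is a bijection
\begin{equation}\label{eq:uniform}
 w_i+M\ZZ_p\longrightarrow c_iw_i^{m_i}+Q_i\ZZ_p
\end{equation}
preserving the normalized Haar measures. In particular, the congruence in the
definition makes sense.

A residue class for $x$ may force $F_i(x)$ to be a non-$m_i$th power locally.
We absorb this into a factor $b_i^{m_i+1}$ of $c_i$ and then deal with the
primes dividing $b_i$. Wei \cite{WeiP} treats the new bad places of a twisted
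cover in a similar way.

\begin{lem}\label{lem:frame}
Let $F\in\cF(A)$ be typical, and let $W$ be a nonempty basic open set of level
$L$. There is a frame adapted to $F$ with the following property. If
$x\in BI$ is primitive, $x\equiv x_0\pmod Q$, and each $F_i(x)/c_i$ is the
$m_i$th power of a positive integer, then $[x]$ is a strict point of $W$.
\end{lem}

\begin{proof}
Let $W$ be given by $I,q,y$. The product $P=\prod F_i$ is a primitive form of
degree $d=\sum d_i$.

We begin at the real place. By (T1), the largest coefficient of $P$ is
$\gg(A/L)^k$. By interpolation, $|P(t)|\gg A^kL^{-d-k}$ at some point $t$ of
the cube concentric with $I$ and of half its side. On $I$, each $F_i$ and its
derivatives are $O(A)$. Hence there are signs $s_i$ such that
$s_iF_i\gg AL^{-d-k}$ for all $i$ on a subcube of $I$ of side $\gg L^{-d-k}$.
These signs give $\mathfrak J\ge L^{-C_0}$.

Next put $q_1=q\prod_{p\le z,\,p\nmid q}p^{\max m_i}$, so that $q_1\le L^2$.
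Since $W\ne\varnothing$, we can choose $y_1\equiv y\pmod q$, primitive modulo
$q_1$, such that $[y_1+q_1\ZZ_p^{n+1}]\subset\CC_p$ for all $p\le z$ not
dividing $q$. The polynomial $P(y_1+q_1t)$ has leading form $q_1^dP(t)$. Taking
differences of order $d$, we see that the greatest common divisor of its values
divides $d!\,q_1^d$. The Chinese remainder theorem then gives
$x_1\equiv y_1\pmod{q_1}$ with
\[
 F_i(x_1)=f_ih_i,\qquad 1\le f_i\le d!\,q_1^d,
\]
where $f_i$ is composed of primes dividing $q_1$ and $h_i$ is coprime to $q_1$.

Choose positive integers $b_1,\dots,b_k\le L^{O(1)}$ successively, with
\[
 b_i\equiv s_ih_i\pmod{m_i^2q_1},\qquad b_i\equiv1\pmod{b_1\cdots b_{i-1}}.
\]
This is possible because every prime dividing $m_i$ divides $q_1$. The $b_i$
are coprime to each other and to $q_1$. Set
\[
 c_i=s_if_ib_i^{m_i+1},\qquad M=2q_1b_1\cdots b_k.
\]
Then $Q\le L^{C_0}$.

We claim that for each $p\mid M$ there are a primitive $x_p\in\ZZ_p^{n+1}$ and
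units $w_{i,p}$ with $F_i(x_p)=c_iw_{i,p}^{m_i}$ for all $i$. If $p\mid q_1$,
take $x_p=x_1$. Indeed, $s_ih_i/b_i\equiv1$ modulo $m_i^2p\ZZ_p$, so this unit
is an $m_i$th power by Hensel's lemma. If $p\mid b_i$, then $z<p\le A$, and
$c_j$ is a unit at $p$ for $j\ne i$. Apply (T2) with $\tau_j=c_j$, and lift the
nonsingular zero to a vector $x_p$ with $F_i(x_p)=c_i$. For $j\ne i$, the unit
$F_j(x_p)/c_j$ is an $m_j$th power because $p\nmid m_j$. This proves the claim.

Define $x_0$ and $w_i$ by $x_0\equiv x_p$ modulo $Q\ZZ_p$ and
$w_i\equiv w_{i,p}$ modulo $M\ZZ_p$. We obtain an adapted frame. A vector $x$
as in the statement is congruent to $y_1$ modulo $q_1$, so it satisfies the
conditions defining $W$ at the primes dividing $q_1$. At any other prime,
$\ord_pF_i(x)$ is a nonnegative integral combination of $m_i$ and $m_i+1$.
Hence $[x]\in W$. It is strict because no $F_i(x)$ vanishes.
\end{proof}

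\subsection{The main term}

To a frame we attach the data of Theorem~\ref{thm:variance}. Let $\cX$ be the
set of regular vectors $x\in BI$ with $x\equiv x_0\pmod Q$. Define
\[
 u_i(v)=\psi(|v|/T_i)\,(|v|/T_i)^{\delta_i}
\]
if $v=c_iw^{m_i}$ with $w\ge1$ and $w\equiv w_i\pmod M$, and $u_i(v)=0$
otherwise. Let
\[
 \mathcal R=\{\alpha\in\QQ/\ZZ:\den(Q\alpha)\le R\},\qquad U=R^{3k+2},
\]
and let $\fM_i$ be the union of the arcs of radius $U/T_i$ about the points of
$\mathcal R$. Since $Q\le R$, the set $\mathcal R$ has at most $R^3$ elements,
all of denominator at most $R^2$. In particular the arcs are disjoint.

\begin{prop}\label{prop:mainterm}
There is a constant $C_1=O(1)$ such that, for every typical $F\in\cF(A)$ and
every frame adapted to $F$,
\[
 \Bigl|\sum_{x\in\cX}\prod_i\rho_i(F_i(x))\Bigr|\ge2VL^{-C_1}.
\]
\end{prop}

\begin{proof}
Let $\mu_i(\alpha)$ be the mean of $e(\alpha c_iw^{m_i})$ over
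$w\equiv w_i\pmod M$, and put $\lambda_i=1/(m_iM|c_i|^{1/m_i})$. For
$\alpha\in\mathcal R$ and $|\beta|\le U/T_i$, split the sum over $w$ into
classes modulo $M\den\alpha$ and compare each part with an integral. Apart from
the periodic factor, the summand has total variation $O(U)$. After the
substitution $t=|c_i|w^{m_i}/T_i$, we obtain
\[
 \widehat u_i(\alpha+\beta)
 =\mu_i(\alpha)\lambda_iY_i\int_\RR\psi(t)e(s_i\beta T_it)\,dt+O(R^3U).
\]
The last integral is $O(|\beta T_i|^{-2})$. Fourier inversion therefore gives,
uniformly in $v$,
\begin{equation}\label{eq:rho}
 \rho_i(v)=\frac{Y_i}{T_i}\Bigl(\lambda_i\psi(s_iv/T_i)
 \sum_{\alpha\in\mathcal R}\mu_i(\alpha)e(-\alpha v)
 +O\Bigl(\frac{R^3}U+\frac{R^6U^2}{Y_i}\Bigr)\Bigr).
\end{equation}
Inside the bracket, the main term is $O(R^3)$ and the error is $O(R^{1-3k})$.

Write $\alpha=\alpha'+\alpha''$, where $\den\alpha'$ is composed of primes
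dividing $M$ and $\den\alpha''$ is coprime to $M$. Then
$\mu_i(\alpha)=\mu_i(\alpha')S_{m_i}(c_i\alpha'')$. By \eqref{eq:uniform},
$\mu_i(\alpha')$ equals $e(\alpha'c_iw_i^{m_i})$ if $Q_i\alpha'=0$, and is zero
otherwise. When $Q_i\alpha'=0$, the condition $\alpha\in\mathcal R$ means
$\den\alpha''\le R$. So, for $v\equiv c_iw_i^{m_i}\pmod{Q_i}$,
\[
 \lambda_i\sum_{\alpha\in\mathcal R}\mu_i(\alpha)e(-\alpha v)
 =|c_i|^{\delta_i}\sum_{\substack{r_i\le R\\ (r_i,M)=1}}\
 \sum_{\den\alpha=r_i}S_{m_i}(c_i\alpha)e(-\alpha v).
\]
As the frame is adapted, this applies to $v=F_i(x)$ for $x\in\cX$. Put
$\Psi(t)=\prod\psi(s_iF_i(t)/A)$. Multiplying the formulas \eqref{eq:rho}, we
find
\begin{equation}\label{eq:sumrho}
 \sum_{x\in\cX}\prod_i\rho_i(F_i(x))
 =\frac V{B^{n+1}}\prod_i|c_i|^{\delta_i}\sum_{\mathbf r}\sum_{x\in\cX}
 \Psi(x/B)\,G_{\mathbf r,\mathbf c}(x)+O(VR^{-2}),
\end{equation}
where the $r_i\le R$ are coprime to $M$.

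By Proposition~\ref{prop:regular}, we may replace ``regular'' by ``primitive''
on the right, at a cost of $O(VR^{O(1)}B^{-\gamma})=O(VR^{-2})$. On $I$, the
function $\Psi$ and its gradient are $O(1)$. M\"obius inversion shows that, for
any primitive class $x'$ modulo $Qr$,
\[
 \sum_{\substack{x\in BI\text{ primitive}\\ x\equiv x'\ (\mathrm{mod}\ Qr)}}\Psi(x/B)
 =\frac{\mathfrak JB^{n+1}}{(Qr)^{n+1}}\prod_{p\nmid Qr}(1-p^{-n-1})+O(B^n).
\]
There are $r^{n+1}\prod_{p\mid r}(1-p^{-n-1})$ primitive classes modulo $r$.
Hence \eqref{eq:sumrho} equals
\[
 \frac{V\mathfrak J}{Q^{n+1}}\prod_i|c_i|^{\delta_i}
 \prod_{p\nmid Q}(1-p^{-n-1})\sum_{\mathbf r}\mathcal A(\mathbf r,\mathbf c)
 +O(VR^{-2}).
\]
The term $\mathbf r=(1,\dots,1)$ of the last sum is $1$. All other terms have
$r>z$, so by (T3) their total has absolute value at most $1/2$. Since
$\mathfrak J\ge L^{-C_0}$ and $Q\le L^{C_0}$, the proposition follows.
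\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a frame. Its data do not depend on $F$, and $|c_1\cdots c_k|\le L^{C_0}$.
By Theorem~\ref{thm:variance} and Chebyshev's inequality, the estimate
\begin{equation}\label{eq:close}
 \Bigl|\sum_{x\in\cX}\Bigl(\prod_iu_i(F_i(x))-\prod_i\rho_i(F_i(x))\Bigr)\Bigr|
 \le VL^{-C_1}
\end{equation}
fails with probability $\ll L^{O(1)}(V^{-1}+R^{-1/2})$. There are $L^{O(1)}$
frames. So \eqref{eq:close} holds for all of them at once, except with
probability $O(V^{-1/2}+R^{-1/4})$. Together with Lemma~\ref{lem:typical}, and
for small $\eta$, this shows that all but a proportion $O((\log A)^{-\eta})$ of
the tuples in $\cF(A)$ are typical and satisfy \eqref{eq:close} for every
frame.

Let $F$ be such a tuple, and let $W$ be a nonempty basic open set of level $L$.
Take the frame given by Lemma~\ref{lem:frame}. Proposition~\ref{prop:mainterm}
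and \eqref{eq:close} give
\[
 \sum_{x\in\cX}\prod_iu_i(F_i(x))\ge VL^{-C_1}.
\]
The summands are $O(1)$, so at least $VA^{-\eps}$ of them are nonzero. By
Lemma~\ref{lem:frame}, these give distinct strict points of $W$ of height at
most $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to verify \eqref{eq:range} for $k=1$. Write $d=n+1+j$. Then
$h=ma=n+1-j(m-1)$ is a positive integer, and $\kappa=(m-1)/h$. If $j<0$, then
$\kappa<1$. If $j\ge0$, then $d\ge4$. For $j=0$ we have
$\kappa=(m-1)/(n+1)<(n+1)^2/16<K$.

Suppose that $j\ge1$, so that $\kappa=(n+1-h)/(jh)$. This is less than $n/2$
unless $h=1$ and $j\le2$. If $(j,h)=(2,1)$, then $n$ is even, $m=n/2+1$ and
$\kappa=n/2$. This is less than $(n+1)(n+2)/16$ for $n\ge6$, which leaves only
$(4,7,3)$. If $(j,h)=(1,1)$, then $m=n+1$ and $\kappa=n$. This is less than
$(n+1)(n+2)/16$ for $n\ge13$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
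We may assume that $\eps$ is small. Since $\kappa<1<K$,
Theorem~\ref{thm:general} applies. Taking a basic open set with $q=1$, we get
the upper bound in (1) and the lower bound in (2).

Let $x$ be primitive with $|x|\le A/2$. By \eqref{eq:fejer} and
Lemma~\ref{lem:support}\,(1), the probability that $F_i(x)$ equals a given
integer is at most
\[
 \int_{\RR/\ZZ}\E\,e(\theta F_i(x))\,d\theta\ll\frac1{A|x|^{d_i}}.
\]
For $F\in\cF(A)$ we have $F_i(x)\ll A|x|^{d_i}$, and there are $O(T^{1/m})$
$m$-full integers of size at most $T$. For any $B\le A/2$, the average over
$\cF(A)$ of the number of strict Campana points of height at most $B$ is
therefore
\[
 \ll\sum_{0<|x|\le B}\ \prod_i\bigl(A|x|^{d_i}\bigr)^{-\delta_i}\ll B^aA^{-\sigma}.
\]
Markov's inequality gives the upper bound in (2). The choice
$B=A^{\kappa-\eps}$ gives the lower bound in (1).
\end{proof}

\begin{rmk}
Some restriction on $\kappa$ is inherent in this method. The forms of degree
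$d$ and height at most $A$ take $O(A^N)$ values at a given vector, where
$N=\binom{n+d}n$. These cannot fill an interval of length $AB^d$ once $B$ is
much larger than $A^{(N-1)/d}$. So the method does not reach an anticanonical
boundary of arbitrarily large weight, which is the case that the Vieta
involutions handle in \cite{WeiM}. The eleven excluded triples arise only from
the exponent in Proposition~\ref{prop:regular}, and we do not expect them to be
true exceptions.
\end{rmk}

\begin{thebibliography}{PSTVA}

\bibitem[Bir]{Birch} B.~J. Birch, \emph{Forms in many variables},
Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[BLS]{BLS} T.~Browning, P.~Le Boudec and W.~Sawin, \emph{The Hasse
principle for random Fano hypersurfaces}, Ann. of Math. \textbf{197} (2023),
1115--1203.

\bibitem[BY]{BY} T.~Browning and S.~Yamagishi, \emph{Arithmetic of
higher-dimensional orbifolds and a mixed Waring problem}, arXiv:1902.07782.

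\bibitem[BD]{BD} J.~Br\"udern and R.~Dietmann, \emph{Random Diophantine
equations, I}, Adv. Math. \textbf{256} (2014), 18--45.

\bibitem[Cam]{Campana} F.~Campana, \emph{Orbifoldes g\'eom\'etriques
sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes
compactes}, J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem[FS]{FS} C.~Frei and E.~Sofos, \emph{Random conic bundle surfaces
satisfy the Hasse principle}, arXiv:2604.07047.

\bibitem[HB]{HB} D.~R. Heath-Brown, \emph{The density of rational points on
curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--598.

\bibitem[LB]{LB} P.~Le Boudec, \emph{Height of rational points on random Fano
hypersurfaces}, arXiv:2006.02288.

\bibitem[MS]{MS} Y.~Matsuzawa and Y.~Suzuki, \emph{Distribution of rational
points on random Fano hypersurfaces}, arXiv:2310.13408.

\bibitem[MNS]{MNS} V.~Mitankin, M.~Nakahara and S.~Streeter,
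\emph{Semi-integral Brauer--Manin obstruction and quadric orbifold pairs},
Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[NS]{NS} M.~Nakahara and S.~Streeter, \emph{Weak approximation and the
Hilbert property for Campana points}, arXiv:2010.12555.

\bibitem[PSTVA]{PSTVA} M.~Pieropan, A.~Smeets, S.~Tanimoto and
A.~V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group
compactifications}, Proc. Lond. Math. Soc. \textbf{123} (2021), 57--101.

\bibitem[PV]{PV} B.~Poonen and J.~F. Voloch, \emph{Random Diophantine
equations}, in: Arithmetic of higher-dimensional algebraic varieties,
Progr. Math. \textbf{226}, Birkh\"auser, 2004, 175--184.

\bibitem[Sch]{Schmidt} W.~M. Schmidt, \emph{Asymptotic formulae for point
lattices of bounded determinant and subspaces of bounded height},
Duke Math. J. \textbf{35} (1968), 327--339.

\bibitem[Vau]{Vaughan} R.~C. Vaughan, \emph{The Hardy--Littlewood method},
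2nd ed., Cambridge University Press, 1997.

\bibitem[W1]{WeiP} D.~Wei, \emph{Weak approximation for Campana points on
projective spaces}, arXiv:2610.05032.

\bibitem[W2]{WeiM} D.~Wei, \emph{Campana strong approximation on generalized
Markoff surfaces}, arXiv:2610.13528.

\end{thebibliography}

\end{document}
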